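\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\title{Moving Collider Events into a Blinded Region:\\
Sharp Error Bounds and a Limit of Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulated collider events are often calibrated by a conditional flow that is
fit in sidebands and applied in a blinded signal region. Experiments have
suggested that the accuracy of this procedure depends on how close the flow
comes to optimal transport. We prove a sharp bound on the signal region error
of any smooth flow in terms of its sideband error and the size of its
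displacement field. The bound holds to every order of smoothness and does not
require the events to have a density. From it we obtain the minimax
calibration error, up to constants, as a joint function of the sample size,
the width of the blinded region, and the size of the mismodeling. We construct
a flow that attains this rate. Optimal transport does not attain it: a
continuous flow that is exactly optimal in the sidebands can be forced to
retain more than a fifth of the uncalibrated error, even with unlimited data
and an arbitrarily narrow signal region.
\end{abstract}

\section{Introduction}

A search for a resonance needs a model of the background in a region where the
data may not be used. One way to build this template is to correct a
\emph{reference} sample, such as a simulation, until it matches the
\emph{target} data in neighboring sidebands. The correction is conditioned on
the resonant mass $M$ and is then evaluated in the signal region. It may
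consist of weights~\cite{salad} or of a map that moves the
events~\cite{curtains,feta}.

Many maps produce the same sideband distributions, and optimal transport (OT)
is a popular way to choose among them~\cite{pollard,manole,atlas}. Mastandrea
and Nachman~\cite{source} compared four ways of training a normalizing flow for
this task. All four fit the sidebands, but the one that moved events farthest
failed in the signal region. They concluded that accuracy depends on how
closely the training is set up to perform OT. Later work recommends movement
penalties or identity initialization~\cite{f4f}. The evidence for these choices
is numerical, and Ref.~\cite{feta} lists rigorous uncertainties as a future
task.

The closest theory concerns distribution estimation in Wasserstein distance.
St\'ephanovitch, Aamari and Levrard~\cite{sal} find the rate for a smooth
pushforward of the uniform law, up to logarithms and without conditioning; see
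also Ref.~\cite{tamano} for a causal extension. Tang and Yang~\cite{tang} treat
conditional laws of any smoothness, again up to logarithms, but need smooth
densities on smooth manifolds. Park, Moon and Kim~\cite{park} obtain sharp
rates for laws without densities, but use at most first-order smoothness in the
conditioning variable. These results measure the error where data are
available, and they do not exploit a nearby reference.

In this paper, we determine the best accuracy that any method can guarantee in
the blinded region. Suppose that $n$ sideband events with $N\ge3$ features are
observed, the signal region has half-width $c$, and the true correction has
size $\varepsilon\ge n^{-1/2}$ and smoothness $s\ge1$. The minimax error is of
order
\[
 \varepsilon\left(c^s+\eta+(n\varepsilon^2)^{-s/(2s+N-1)}\right).
\]
Here $\eta$ measures how far the mass dependence of the reference is from a
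smooth drift. The reference itself may have edges, atoms, or arbitrarily fine
structure. The main new tool is an extrapolation inequality that uses
derivatives of every order in $M$, even though the distributions have only one.
We also show that OT in the sidebands can leave an error of order
$\varepsilon$. To our knowledge, the inequality, the rate, and this obstruction
are new.

Section~\ref{sec:methods} defines the model and the training procedure.
Section~\ref{sec:results} states the results, and Sec.~\ref{sec:future}
discusses their limits. The proofs are in the appendices.

\section{Methods}\label{sec:methods}

We rescale the mass so that the signal region is $|m|<c$ and the sidebands are
$c\le|m|\le1$. Fix a smoothness $s\ge1$ and a constant $K\ge2$, and put
$k=\lceil s\rceil$. We assume $0<c\le1/(6k)$. The constants in $\lesssim$ and
$\asymp$ depend only on $N$, $s$ and $K$, as does the small constant
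$\kappa>0$, which may change between uses.

For $\gamma>0$, the norm $\|u\|_{C^\gamma}$ is the largest of the sup norms of
the derivatives of order less than $\gamma$ and the H\"older constant, with
exponent $\gamma+1-\lceil\gamma\rceil$, of the derivative of order
$\lceil\gamma\rceil-1$. Derivatives are taken jointly in the mass and the
features.

A \emph{flow of order $s$} is a family $F=(F_m)_{m\in\R}$ of bijections of
$\R^N$ with $K$-Lipschitz inverses and $\|F-\id\|_{C^s}\le K$. We call
$\|F-\id\|_{C^s}$ its \emph{movement}. For $D\le K$, let $\cF(D)$ be the set of
such flows with movement at most $D$. We write $F_m\nu$ for the pushforward of
a measure $\nu$.

\subsection{Datasets}

The reference is a known measurable family of probability measures $p_m$ on
$[-3,3]^N$. We write $p\in\cP(\eta)$, with $0\le\eta\le1$, if
\begin{equation}\label{eq:ref}
 \big\|p_m-R_m(e^{b_m}\mu)\big\|_{\rm TV}\le\eta\qquad(|m|\le1)
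\end{equation}
for some finite measure $\mu$, some flow $R$ of order $s+1$, and some function
$b$ with $\|b\|_{C^{s+1}}\le K$. The norm is the total mass of the absolute
value. Thus $\eta=0$ means that the reference changes with mass by smooth
moving and reweighting. No regularity is asked of $\mu$. Every reference lies
in $\cP(1)$, since one may take $\mu=0$.

The target is $q_m=S_mp_m$ for an unknown $S\in\cF(\varepsilon)$, with
$0<\varepsilon\le K$. We observe independent events $X_i\sim q_{M_i}$ at
sideband masses $M_1,\dots,M_n$, with $n\ge2$, and we condition on the masses.
We assume that any interval of length $\ell\ge n^{-1/2}$ contains at most
$Kn\ell$ masses, and at least $n\ell/K$ if it lies in a sideband. For large
enough $K$, this holds with probability tending to one when the mass spectrum
is bounded above and below.

We judge a flow $T$ by the 1-Wasserstein errors
\[
 e(m)=W_1(T_mp_m,q_m),\qquad \Err(T)=\sup_{|m|\le c}e(m).
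\]
These control the classifier test of Ref.~\cite{source}. Suppose a score $g$ is
$\Lambda$-Lipschitz, and its distribution function $\Psi$ under $q_m$ is
$B$-Lipschitz. The ROC score at mass $m$ is the mean of $\Psi\circ g$ under the
template, and the mean under $q_m$ is $1/2$. The two therefore differ by at
most $B\Lambda e(m)$.

For a signed measure $\nu$ and $0<h\le1$, we also use
\[
 [\nu]_h=\sup\Big\{\int\varphi\,d\nu:\
 \operatorname{Lip}\varphi\le1,\ |\varphi|\le h\Big\}.
\]
This norm grows with $h$ and sees mainly structure on scales below $h$. All
targets and templates $T_mp_m$ live in the cube $[-3-K,3+K]^N$, so
$e(m)\asymp[T_mp_m-q_m]_1$. Finally, set
\[
 h_D=\min\{1,(nD^2)^{-1/(2s+N-1)}\},\qquad r(D)=D\,(c^s+\eta+h_D^s).
\]

\subsection{Training procedure}\label{sec:training}

We fit one flow for each movement budget and keep the smallest budget that
agrees with all larger ones. Each fit is a minimum-distance estimate with
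finitely many critics. This device goes back to Yatracos~\cite{yatracos} and
was used for generative models in Refs.~\cite{chae,sal}. The selection rule is
Lepski's~\cite{lepski}. Our choice of critics is what makes extrapolation
possible.

Cut $[c,1]$ into bins with lengths between $n^{-1/2}$ and $2n^{-1/2}$, and
share each bin equally among its events. Event $i$ receives an interval $J_i$
of length at most $K/n$. For $m\in J_i$, write $\bar m=M_i$ and $X(m)=X_i$, so
that $|\bar m-m|\le2n^{-1/2}$.

Given a budget $D\in[n^{-1/2},K]$, put $h=\max\{2c,h_D/(3k)\}$ and
$I=[c,3kh]$. A \emph{critic} is a family $(\varphi_m)_{m\in I}$ of 1-Lipschitz
functions of one of two kinds.
\begin{itemize}
\item A \emph{fine} critic has $|\varphi_m|\le h$ and may use a different
function on each $J_i$.
\item A \emph{coarse} critic has $\varphi_m=\mathbf 1_J(m)\varphi$, for one
interval $J\subset I$ and one function with $|\varphi|\le1$.
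\end{itemize}
Define the residual and the induced distance by
\[
 Z_T(\varphi)=\frac1h\int_I\Big(\int\varphi_m\,d(T_{\bar m}p_{\bar m})
 -\varphi_m(X(m))\Big)dm,\qquad
 d(T,T')=\sup_\varphi|Z_T(\varphi)-Z_{T'}(\varphi)|.
\]
The distance $d$ does not depend on the observed features. The procedure is as
follows.
\begin{enumerate}
\item \textbf{Candidates.} Choose $\cT\subset\cF(D)$ with
$\log|\cT|\lesssim h^{-N}$ that approximates every member of $\cF(D)$ in $d$ to
within $O(Dh^s)$. Appendix~\ref{app:upper} constructs such a set.
\item \textbf{Critics.} For each pair of candidates, choose a critic that
attains at least half of their distance. Let $\Phi$ consist of these critics
and zero.
\item \textbf{Fit.} Let $\widehat T_D$ minimize
$\max_{\varphi\in\Phi}|Z_T(\varphi)|$ over $T\in\cT$.
\item \textbf{Least movement.} Run steps 1--3 for the distinct budgets
$D_l=\min\{2^ln^{-1/2},K\}$, $l\ge0$. Return the fit $\widehat T$ with the
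smallest budget whose template is within $2C_*r(D_l)$ of the template for every
larger budget $D_l$. Templates are compared in $\sup_{|m|\le c}W_1$, and $C_*$
is the constant in Eq.~\eqref{eq:fixed}.
\end{enumerate}
The procedure uses $s$, $K$ and the known reference, including $\eta$. It does
not use $\varepsilon$.

\section{Results}\label{sec:results}

We first relate movement to accuracy for an arbitrary flow. We then find the
best attainable accuracy and compare it with OT and with reweighting.

\subsection{Distance moved and signal region error}

\begin{theorem}\label{thm:extra}
Let $N\ge1$, $p\in\cP(\eta)$, $S\in\cF(\varepsilon)$ and $T\in\cF(D)$. Put
$\sigma_m=T_mp_m-S_mp_m$. If $0<|t|\le1$ and $m,m+kt\in[-1,1]$, then
\begin{equation}\label{eq:key}
 \Big[\sum_{j=0}^k(-1)^j\binom kj\sigma_{m+jt}\Big]_1
 \lesssim\sum_{j=1}^k[\sigma_{m+jt}]_{|t|}+(D+\varepsilon)(|t|^s+\eta).
\end{equation}
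Consequently,
\begin{equation}\label{eq:extra}
 e(m)\lesssim\sum_{j=1}^ke(m+jt)+(D+\varepsilon)(|t|^s+\eta).
\end{equation}
In particular, if $e\le\delta$ in one sideband, then
\begin{equation}\label{eq:law}
 \Err(T)\lesssim\delta+(D+\varepsilon)(c^s+\eta).
\end{equation}
\end{theorem}

The theorem does not depend on how $T$ was trained, and $T$ need not be close
to $S$. Equation~\eqref{eq:extra} also covers extrapolation into outer bands.
The dependence on $D$ is sharp. For $N\ge2$, examples (i) and (ii) of
Appendix~\ref{app:lower} give flows that are exact in the sidebands of a
perfect reference and yet have errors of order $Dc^s$ and $D\eta$.

This is a quantitative form of the finding of Ref.~\cite{source}. Their Double
Base flow moved events farthest. It had ROC scores of $0.501$ in the sidebands,
$0.553$ in the signal region, and $0.594$ and $0.630$ in the outer bands. That
pattern is consistent with Eq.~\eqref{eq:extra}, although our movement also
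counts derivatives of the displacement, which they did not measure.

Ordinary Taylor expansion of the distributions does not give
Eq.~\eqref{eq:key}. For a single atom moving at speed $\varepsilon$, the finite
differences of every fixed order have norm of order $\varepsilon|t|$. The proof
instead takes differences by \emph{composing} maps, in the manner of polynomial
mappings of groups~\cite{leibman}. It then converts them back to ordinary
differences at the price of the fine-scale norms on the right.

\subsection{Best attainable fidelity}

\begin{theorem}\label{thm:minimax}
Let $N\ge3$. For every $p\in\cP(\eta)$ and $S\in\cF(\varepsilon)$, the flow of
Sec.~\ref{sec:training} satisfies
\[
 \E\,\Err(\widehat T)\lesssim r(\varepsilon)+n^{-1/2}.
\]
Moreover, with the infimum taken over all templates built from the reference
and the sideband data,
\begin{equation}\label{eq:minimax}
 \sup_{p\in\cP(\eta)}\ \inf_{\widehat q}\ \sup_{S\in\cF(\varepsilon)}
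 \E\sup_{|m|\le c}W_1(\widehat q_m,q_m)\ \asymp\
 \varepsilon\,(c^s+\eta+h_\varepsilon^s).
\end{equation}
The rate is attained by $\widehat T$ when $\varepsilon\ge n^{-1/2}$, and by
leaving the reference unchanged otherwise.
\end{theorem}

The three terms are the costs of blinding, of irregular mass dependence in the
reference, and of finite statistics. There are no logarithmic factors. When
$\varepsilon\asymp1$, the last term is $n^{-s/(2s+N-1)}$. This exponent appears
in Ref.~\cite{tang} for densities of smoothness $s-1$. A known reference lets
us reach it with no density at all.

For $s=1$ the last term reduces to $n^{-1/(N+1)}$, the rate of
Ref.~\cite{park} for unrestricted laws, and it is smaller for every $s>1$. With
the five features of Ref.~\cite{source} and $s=3$, it is
$\varepsilon^{2/5}n^{-3/10}$ instead of $n^{-1/6}$.

\subsection{Optimal transport in the sidebands}

One might expect the shortest moves to be the safest. The next result shows
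that they can remove the entire gain in Theorem~\ref{thm:minimax}.

\begin{theorem}\label{thm:ot}
Let $N\ge2$ and $0<\varepsilon\le K$. There are an integer
$L\asymp1/\varepsilon$, a mass-independent reference $p\in\cP(0)$, and a smooth
$S\in\cF(\varepsilon)$, none depending on $c$, with the following properties.
\begin{enumerate}
\item[(a)] The uncalibrated error $W_1(p,q_m)$ is at most $\pi/L$ for all
$|m|\le1$. The OT map from $p$ to $q_m$ is unique for $m\ne0$, and is the same
for every cost that increases strictly with Euclidean distance.
\item[(b)] Let $T_m$ be any family of maps that is continuous in $m$ and moves
each reference event by less than $1$. If $T_{\pm c}$ are the OT maps, or are
within $1/L$ of them in $L^1(p)$, then $\Err(T)\ge(\log2)/L$.
\item[(c)] Every reweighting of $p$ has error at least $2/L$ at $m=0$.
\end{enumerate}
\end{theorem}

Since $(\log2)/\pi>0.22$, the OT flow keeps more than a fifth of the
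uncalibrated error. On the same example, the error of $\widehat T$ is
$O(\varepsilon c^s)$ as $n\to\infty$. Table~\ref{tab:rates} collects the
comparisons. Appendix~\ref{app:ot} extends part (b) to smooth densities and to
the error averaged over the signal region, under Lipschitz bounds on the flow.

The example is a slowly rotating polygon, whose optimal matching switches
inside the signal region. Such switches are familiar. The point is that a
winding number forces \emph{every} small continuous interpolation to pay an
error of order $\varepsilon$. Winding arguments were used in
Ref.~\cite{chodosh} to prove discontinuity of a single planar OT map, and
Ref.~\cite{wang} studies a curvature obstruction for conditional transport with
several parameters.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Method & Worst-case signal region error & Reason\\
\midrule
Any reweighting & $\gtrsim\varepsilon$ & Theorem~\ref{thm:ot}(c)\\
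Small continuous flow, OT in sidebands & $\gtrsim\varepsilon$ &
Theorem~\ref{thm:ot}(b)\\
Any method ignoring the reference & $\gtrsim n^{-1/N}$ & Ref.~\cite{singh}\\
Sec.~\ref{sec:training} (minimax optimal) &
$\asymp\varepsilon c^s+\varepsilon(n\varepsilon^2)^{-s/(2s+N-1)}$ &
Theorem~\ref{thm:minimax}\\
\bottomrule
\end{tabular}
\caption{Errors for $N\ge3$, $\eta=0$ and $\varepsilon\ge n^{-1/2}$. The third
row is the cost of estimating an arbitrary law from $n$ events. It applies to
sideband-only methods such as those of Refs.~\cite{cathode,curtains}.}
\label{tab:rates}
\end{table}

\section{Future areas of study}\label{sec:future}

We have shown that the signal region error is governed by the size of the
displacement field together with its derivatives. Keeping this quantity as
small as the data allow is minimax optimal. Minimizing the distance moved at
each mass is not. This suggests penalizing derivatives of the displacement,
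including those in $M$, when training a morphing flow.

These are worst-case statements with unoptimized constants. We have run no
experiments, and we do not claim that the obstruction in Theorem~\ref{thm:ot}
occurs in the LHC Olympics data. Our estimator searches an exponentially large
set, so an efficient version remains to be found. Theorem~\ref{thm:extra}
already applies to any trained flow whose movement and sideband error can be
bounded.

We also treat the reference as known, which idealizes a simulator that can be
run at will. Appendix~\ref{app:upper} bounds the effect of an approximate
reference, but the sharp dependence on the number of simulated events is open.
We have not determined the rates for $N\le2$ or with signal in the sidebands.

\section{Potential Broader Impacts}

The results apply whenever a model is corrected under some conditions and used
under others. They may help in assigning uncertainties to such corrections.
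Their smoothness assumption cannot be verified in a blinded region and should
be stated in any analysis that relies on them.

\begin{thebibliography}{99}\small
\bibitem{salad} A. Andreassen, B. Nachman, D. Shih, Simulation assisted
likelihood-free anomaly detection, arXiv:2001.05001.
\bibitem{curtains} J. A. Raine, S. Klein, D. Sengupta, T. Golling, CURTAINs for
your sliding window, arXiv:2203.09470.
\bibitem{feta} T. Golling, S. Klein, R. Mastandrea, B. Nachman, FETA:
Flow-enhanced transportation for anomaly detection, arXiv:2212.11285.
\bibitem{pollard} C. Pollard, P. Windischhofer, Transport away your problems,
arXiv:2107.08648.
\bibitem{manole} T. Manole, P. Bryant, J. Alison, M. Kuusela, L. Wasserman,
Background modeling for double Higgs boson production: Density ratios and
optimal transport, arXiv:2208.02807.
\bibitem{atlas} ATLAS Collaboration, A continuous calibration of the ATLAS
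flavour-tagging classifiers via optimal transportation maps (2025).
\bibitem{source} R. Mastandrea, B. Nachman, Efficiently moving instead of
reweighting collider events with machine learning, arXiv:2212.06155.
\bibitem{f4f} T. Golling, S. Klein, R. Mastandrea, B. Nachman, J. A. Raine,
Flows for flows: Morphing one dataset into another with maximum likelihood
estimation, arXiv:2309.06472.
\bibitem{sal} A. St\'ephanovitch, E. Aamari, C. Levrard, Wasserstein generative
adversarial networks are minimax optimal distribution estimators,
arXiv:2311.18613.
\bibitem{tamano} S. Tamano, M. Imaizumi, Extended Wasserstein-GAN approach to
causal distribution learning, arXiv:2605.10206.
\bibitem{tang} R. Tang, Y. Yang, Minimax optimal rates for regression on
manifolds and distributions, arXiv:2506.07504.
\bibitem{park} S. Park, K.-S. Moon, H. Kim, Minimax rates for conditional
generative learning under Wasserstein loss, arXiv:2610.35490.
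\bibitem{yatracos} Y. G. Yatracos, Rates of convergence of minimum distance
estimators and Kolmogorov's entropy, Ann. Statist. 13 (1985).
\bibitem{chae} M. Chae, Rates of convergence for nonparametric estimation of
singular distributions using generative adversarial networks (2022).
\bibitem{lepski} O. V. Lepski, On a problem of adaptive estimation in Gaussian
white noise, Theory Probab. Appl. 35 (1991).
\bibitem{leibman} A. Leibman, Polynomial mappings of groups, Israel J. Math.
129 (2002).
\bibitem{chodosh} O. Chodosh, V. Jain, M. Lindsey, L. Panchev,
Y. A. Rubinstein, On discontinuity of planar optimal transport maps,
arXiv:1312.2929.
\bibitem{wang} X. Wang, X. Zhou, Z. Zhang, Curvature bounds for the cost of
coherence in conditional optimal transport, arXiv:2610.09738.
\bibitem{singh} S. Singh, B. P\'oczos, Minimax distribution estimation in
Wasserstein distance, arXiv:1802.08855.
\bibitem{cathode} A. Hallin et al., Classifying anomalies through outer density
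estimation (CATHODE), arXiv:2109.00546.
\bibitem{cdk} G. Csat\'o, B. Dacorogna, O. Kneuss, \emph{The Pullback Equation
for Differential Forms}, Birkh\"auser (2012).
\bibitem{vdv} A. W. van der Vaart, J. A. Wellner, \emph{Weak Convergence and
Empirical Processes}, Springer (1996).
\bibitem{tsybakov} A. B. Tsybakov, \emph{Introduction to Nonparametric
Estimation}, Springer (2009).
\bibitem{villani} C. Villani, \emph{Optimal Transport: Old and New}, Springer
(2009).
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:extra}}\label{app:extra}

\paragraph{H\"older calculus.}
Families are composed at equal mass unless a shift is shown. Call a family $F$
of bijections \emph{tame} if $\|F-\id\|_{C^s}\lesssim1$ and its inverses have
Lipschitz constants $\lesssim1$. We use the following standard consequences of
the chain rule and the inverse function theorem, valid for $s\ge1$
\cite[Ch.~16]{cdk}.
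\begin{itemize}
\item Products satisfy
$\|uv\|_{C^\gamma}\lesssim\|u\|_{C^\gamma}\|v\|_{C^\gamma}$.
\item If $\|F-\id\|_{C^s}\lesssim1$, then
$\|u\circ F\|_{C^\gamma}\lesssim\|u\|_{C^\gamma}$ for $0<\gamma\le s$.
\item Inverses, mass shifts, and compositions of boundedly many tame families
are tame.
\end{itemize}
The same facts hold with $s+1$ in place of $s$.

\paragraph{Moving and reweighting as one group.}
Identify a pair $E=(F,b)$ with the map $(x,y)\mapsto(F(x),y+b(x))$ of
$\R^{N+1}$. Let it act on signed measures on $\R^N$ by $E\nu=F(e^b\nu)$.
Composition of the maps agrees with composition of the actions. For a member
$E$ of a tame family and $0<h\le1$, we have
\begin{align}
 [E\nu]_1&\lesssim[\nu]_1,\label{eq:a}\\
 [E\nu-\nu]_1&\lesssim[\nu]_h\quad\text{if }\|E-\id\|_\infty\lesssim h,
 \label{eq:b}\\
 [E\nu-\nu]_1&\lesssim\|E-\id\|_\infty\|\nu\|_{\rm TV}.\label{eq:c}
\end{align}
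To see this, let $\varphi$ be 1-Lipschitz with $|\varphi|\le1$. The function
$e^b\,\varphi\circ F$ has sup norm and Lipschitz constant $\lesssim1$. The
function $e^b\,\varphi\circ F-\varphi$ has Lipschitz constant $\lesssim1$ and
sup norm $\lesssim\|E-\id\|_\infty$. Integration against $\nu$ gives all three
bounds.

\paragraph{Reduction to a fixed measure.}
Take $A=(R,b)$ and $\mu$ from Eq.~\eqref{eq:ref}, so that
$\|\mu\|_{\rm TV}\le2e^K$. Regard $S$ and $T$ as pairs with zero second
component, and set
\[
 U=SA,\qquad G=A^{-1}S^{-1}TA,\qquad
 \widetilde\sigma_m=T_mA_m\mu-S_mA_m\mu=U_m(G_m\mu-\mu).
\]
The difference $\sigma_m-\widetilde\sigma_m$ integrates $\varphi$ to
$\int(\varphi\circ T_m-\varphi\circ S_m)\,d(p_m-A_m\mu)$. Hence
\begin{equation}\label{eq:eta}
 [\sigma_m-\widetilde\sigma_m]_1\le(D+\varepsilon)\eta .
\end{equation}
It is therefore enough to prove Eq.~\eqref{eq:key} for $\widetilde\sigma$,
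without the $\eta$ term.

Let $f=S^{-1}T-\id$. Since $f=(T-\id)-(S-\id)\circ S^{-1}T$, we have
$\|f\|_{C^s}\lesssim D+\varepsilon$. Also,
\[
 G-\id=\Big(\int_0^1(\nabla A^{-1})\circ(A+\tau f\circ A)\,d\tau\Big)
 \,(f\circ A).
\]
The spatial Jacobian $\nabla A^{-1}$ is bounded in $C^s$ because $A$ has order
$s+1$. Thus $\|G-\id\|_{C^s}\lesssim D+\varepsilon$.

\paragraph{Differences by composition.}
Define tame families by
\[
 G^0=G,\qquad G^{i+1}_m=G^i_m\,(G^i_{m+t})^{-1}\qquad(0\le i<k).
\]
They satisfy
\[
 G^{i+1}_m-\id=(G^i_m-G^i_{m+t})\circ(G^i_{m+t})^{-1}.
\]
For $\gamma>1$, a difference in mass with step $t$ maps $C^\gamma$ to
$C^{\gamma-1}$ with norm $\lesssim|t|$. For $0<\gamma\le1$, it maps $C^\gamma$
to bounded functions with norm at most $|t|^\gamma$. Induction gives
\begin{equation}\label{eq:G}
 \|G^i-\id\|_{C^{s-i}}\lesssim(D+\varepsilon)|t|^i\quad(i<k),\qquad
 \|G^k-\id\|_\infty\lesssim(D+\varepsilon)|t|^s.
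\end{equation}
In particular, each $G^i$ with $i\ge1$ is within $O(|t|)$ of the identity.

\paragraph{Return to ordinary differences.}
Let $\rho^i_m=G^i_m\mu-\mu$. The identity $G^i_m=G^{i+1}_mG^i_{m+t}$ yields
\[
 \rho^{i+1}_m=\rho^i_m-G^{i+1}_m\rho^i_{m+t}.
\]
Expanding this recursion $k$ times gives
\[
 \rho^k_m=\sum_{B\subset\{1,\dots,k\}}(-1)^{|B|}\,W_B\,\rho^0_{m+|B|t}.
\]
Here $W_\varnothing=\id$, and $W_B$ is a composition of $|B|$ maps $G^i_{m'}$
with $i\ge1$. Apply $U_m$ and use
$\rho^0_{m'}=U_{m'}^{-1}\widetilde\sigma_{m'}$ to obtain
\begin{equation}\label{eq:expand}
 U_m\rho^k_m=\sum_B(-1)^{|B|}\,\widetilde W_B\,\widetilde\sigma_{m+|B|t},
 \qquad\widetilde W_B=U_mW_BU_{m+|B|t}^{-1}.
\end{equation}
By Eqs.~\eqref{eq:a}, \eqref{eq:c} and \eqref{eq:G}, the left side has
$[\cdot]_1$ norm $\lesssim(D+\varepsilon)|t|^s$.

The map $\widetilde W_\varnothing$ is exactly the identity. Every other
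$\widetilde W_B$ is tame and within $O(|t|)$ of the identity, since $U$ is
Lipschitz in both mass and position. By Eq.~\eqref{eq:b}, replacing it with the
identity costs $O([\widetilde\sigma_{m+|B|t}]_{|t|})$. After these
replacements, the right side of Eq.~\eqref{eq:expand} is the ordinary $k$th
difference. This proves Eq.~\eqref{eq:key}.

Isolating the term $j=0$ gives Eq.~\eqref{eq:extra}. Taking $t=2c$ or $t=-2c$
puts all the other masses in the chosen sideband and gives
Eq.~\eqref{eq:law}.\qed

\section{Upper bound in Theorem~\ref{thm:minimax}}\label{app:upper}

Fix a budget $D\in[n^{-1/2},K]$ with $S\in\cF(D)$. From the definitions,
\begin{equation}\label{eq:scales}
 Dh_D^s=n^{-1/2}h_D^{(1-N)/2}\ge n^{-1/2},\qquad
 h\gtrsim h_D\gtrsim n^{-1/2},\qquad h^s\lesssim c^s+h_D^s.
\end{equation}
We use the Kolmogorov--Tikhomirov bound \cite[Thm.~2.7.1]{vdv}. On a fixed cube
in $\R^N$, the unit ball of $C^\gamma$ can be covered by
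$\exp(O(u^{-N/\gamma}))$ sup-norm balls of radius $u\le1$.

\paragraph{The candidates.}
The residuals involve only masses $|m|\lesssim h$. On this range, Taylor's
theorem gives, for $T\in\cF(D)$,
\[
 T_m(x)-x=\sum_{j<k}m^jv_j(x)+O(Dh^s),\qquad\|v_j\|_{C^{s-j}}\lesssim D.
\]
Cover the possible $v_j$ on $[-3,3]^N$ to accuracy $Dh^{s-j}$. Each cover has
logarithmic size $O(h^{-N})$. Choose one flow from each occupied cell of the
product cover. Since the critics are 1-Lipschitz and $|I|\le3kh$, these flows
form the required set $\cT$.

\paragraph{The distance $d$ controls the signal region.}
For $T\in\cF(D)$, the two kinds of critic give
\[
 d(T,S)=\max\Big\{\frac1h\int_I[\sigma_{\bar m}]_h\,dm,\ \
 \sup_{J\subset I}\frac1h\Big[\int_J\sigma_{\bar m}\,dm\Big]_1\Big\}.
\]
The curve $\widetilde\sigma_m$ is Lipschitz in $m$ for $[\cdot]_1$. With
Eq.~\eqref{eq:eta}, this shows that
$[\sigma_m-\sigma_{\bar m}]_1\lesssim n^{-1/2}+D\eta$.

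Fix $|m|\le c$ and average Eq.~\eqref{eq:key} over $t\in[h,2h]$. For
$1\le j\le k$, the interval $I_j=[m+jh,m+2jh]$ lies in $I$. Using
$[\cdot]_t\le2[\cdot]_h$, we find
\[
 [\sigma_m]_1\lesssim\sum_{j=1}^k\frac1h
 \Big(\Big[\int_{I_j}\sigma_{m'}\,dm'\Big]_1
 +\int_{I_j}[\sigma_{m'}]_h\,dm'\Big)+D(h^s+\eta).
\]
Together with Eq.~\eqref{eq:scales}, this yields
\begin{equation}\label{eq:control}
 \Err(T)\lesssim d(T,S)+r(D).
\end{equation}

\paragraph{The fit.}
Put $\xi=\max_\Phi|Z_S|$, and choose $T^*\in\cT$ with
$d(T^*,S)\lesssim Dh^s$. By the definitions of $\Phi$ and $\widehat T_D$,
\[
 d(\widehat T_D,T^*)\le2\max_\Phi|Z_{\widehat T_D}-Z_{T^*}|
 \le4\max_\Phi|Z_{T^*}|\le4\xi+4d(T^*,S).
\]
Hence $\Err(\widehat T_D)\lesssim\xi+r(D)$.

\paragraph{The noise.}
Let $|\varphi|^2=h^{-1}\int_I\|\varphi_m\|_\infty^2\,dm$, with the sup norm
taken on $[-3-K,3+K]^N$. The variable $Z_S(\varphi)$ is linear in $\varphi$ and
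is a sum of independent centered terms, one per event. Term $i$ is bounded by
$2h^{-1}\int_{J_i\cap I}\|\varphi_m\|_\infty\,dm$. By Cauchy--Schwarz and
$|J_i|\le K/n$, the squares of these bounds sum to at most
$4K|\varphi|^2/(nh)$. Hoeffding's inequality shows that $Z_S$ is a sub-Gaussian
process for a constant multiple of the metric
$|\varphi-\varphi'|/\sqrt{nh}$.

Let $H(u)$ be the logarithm of the covering number of $\Phi$ at radius $u$ for
$|\cdot|$. The diameter of $\Phi$ is $O(1)$. We always have
$H(u)\le\log|\Phi|\lesssim h^{-N}$.

For $u\ge\sqrt{3k}\,h$, one ball contains all the fine critics. To cover the
coarse critics, approximate $\varphi$ to accuracy $O(u)$ and the endpoints of
$J$ to accuracy $O(u^2h)$. This gives $H(u)\lesssim u^{-N}$ on that range.
Dudley's entropy bound \cite[Cor.~2.2.8]{vdv} and $N\ge3$ now give
\[
 \E\xi\lesssim\frac1{\sqrt{nh}}\int_0^\infty\sqrt{H(u)}\,du
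 \lesssim\frac1{\sqrt{nh}}\Big(h^{1-N/2}+\int_h^\infty u^{-N/2}du\Big)
 \lesssim n^{-1/2}h^{(1-N)/2}\lesssim Dh_D^s.
\]

Changing $X_i$ changes $\xi$ by at most $2|J_i\cap I|/h$. The bounded
differences inequality therefore gives
$\Pr(\xi>\E\xi+u)\le e^{-\kappa nhu^2}$. Take $u=Dh_D^s$ and use
Eq.~\eqref{eq:scales}. For a constant $C_*$ depending only on $N,s,K$, we
obtain
\begin{equation}\label{eq:fixed}
 \Pr\big(\Err(\widehat T_D)>C_*r(D)\big)\le\exp(-\kappa h_D^{2-N}).
\end{equation}

\paragraph{Choosing the budget.}
The function $r$ is increasing, with $r(2D)\le2r(D)$ and $r(D)\le3D$. Let $l_0$
be the first index with $D_{l_0}\ge\varepsilon$. Then
$r(D_{l_0})\lesssim r(\varepsilon)+n^{-1/2}$. Say that a level $l\ge l_0$
\emph{fails} if $\Err(\widehat T_{D_l})>C_*r(D_l)$. By Eq.~\eqref{eq:fixed},
this has probability at most $\exp(-\kappa2^{al})$, where
$a=2(N-2)/(2s+N-1)>0$.

Suppose that $j\ge l_0$ and no level $l\ge j$ fails. The triangle inequality
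shows that level $j$ passes the test in step 4. The selected level is then at
most $j$, and $\Err(\widehat T)\le3C_*r(D_j)$.

If the highest failing level is $l$, apply this with $j=l+1$ to get
$\Err(\widehat T)\lesssim D_l$. When $l$ is the last level, the same bound is
trivial because $D_l=K$. Therefore
\[
 \E\,\Err(\widehat T)\lesssim r(D_{l_0})
 +n^{-1/2}\sum_{l\ge0}2^l\exp(-\kappa2^{al})
 \lesssim r(\varepsilon)+n^{-1/2}.
\]
If $\varepsilon\ge n^{-1/2}$, then $r(\varepsilon)\ge n^{-1/2}$. Otherwise
$h_\varepsilon=1$, and the identity map has error at most
$\varepsilon\le r(\varepsilon)$. This proves the upper bound in
Eq.~\eqref{eq:minimax}.\qed

\paragraph{An approximate reference.}
Suppose steps 2 and 3 use a family $p'$, independent of the data, with
$\sup_mW_1(p'_m,p_m)\le\zeta$. Every residual and every distance then changes
by $O(\zeta)$. The same proof gives Eq.~\eqref{eq:fixed} with $r(D)+\zeta$ in
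place of $r(D)$.

\section{Lower bound in Theorem~\ref{thm:minimax}}\label{app:lower}

It suffices to obtain each of the three terms separately. Fix a smooth function
$0\le\chi\le1$ supported in $(-1,1)$ with $\chi(0)=1$, and let $e_1$ be the
first coordinate vector. In each construction, $\kappa$ is small enough that
the movement is at most $\min\{\varepsilon,1/2\}$. The maps are then bijections
with 2-Lipschitz inverses, so they belong to $\cF(\varepsilon)$. Rotations are
interpolated smoothly to the identity outside $[-1,1]\times[-3,3]^N$.

\paragraph{(i) Blinding.}
For any reference, compare the identity with
$S_m(x)=x+\kappa\varepsilon c^s\chi(m/c)e_1$. The sideband data have the same
law in both cases. The target means at $m=0$ differ by $\kappa\varepsilon c^s$.
Since $W_1$ is at least the distance between means, every template has expected
error at least $\kappa\varepsilon c^s/2$ in one of the two cases.

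\paragraph{(ii) Irregular mass dependence.}
Let $\mu$ be uniform on the unit ball. Set $p_m=\mu$ in the sidebands and
$p_m=(1+\eta x_1)\mu$ in the signal region, so that $p\in\cP(\eta)$. Compare
the identity with a rotation by $\kappa\varepsilon$ in the first two
coordinates. Again the sideband data have the same law. The mean of $p_0$ is
$\eta e_1/(N+2)$, so the two target means differ by an amount of order
$\varepsilon\eta$.

\paragraph{(iii) Finite statistics.}
Let $p_m$ be uniform on $[0,1]^N$. Choose
$h\in[h_\varepsilon/2,h_\varepsilon]$ with $1/h$ an integer, and divide the
cube into cells $z+[0,h]^N$. Fix a smooth nonzero $\psi\ge0$ with compact
support in $(0,1)^N$. For $\theta\in\{0,1\}^{h^{-N}}$, define
\[
 S^\theta_m(x)=x+\kappa\varepsilon h^s\chi(m/h)
 \sum_z\theta_z\,\psi\Big(\frac{x-z}h\Big)e_1 .
\]
The bumps have disjoint supports, so the movement is $O(\kappa\varepsilon)$.
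Each map preserves every cell and the support of every bump. By the change of
variables formula, the target $q^\theta_m$ has density
$1+O(\kappa\varepsilon h^{s-1})$. The density equals $1$ on cells with
$\theta_z=0$, and everywhere on the cube when $|m|\ge h$.

Changing one bit changes the density on one cell, and $O(nh)$ events have
$|M_i|<h$. Bounding the Kullback--Leibler divergence by the $\chi^2$
divergence, the two laws of the data have divergence
\[
 \lesssim nh\cdot h^N\cdot\kappa^2\varepsilon^2h^{2s-2}
 =\kappa^2n\varepsilon^2h^{2s+N-1}\le\kappa^2 .
\]
For small $\kappa$, Assouad's lemma \cite[Thm.~2.12]{tsybakov} says that every
estimator of $\theta$ gets $\gtrsim h^{-N}$ bits wrong in expectation, for some
$\theta$.

To convert bits to distance, choose a smooth $\omega$ with compact support in
$(0,1)^N$ and $\omega(u)=u_1$ on the support of $\psi$. The function
$\varphi(x)=h\sum_z(\theta_z-\theta'_z)\,\omega((x-z)/h)$ has Lipschitz
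constant $O(1)$, and
\[
 \int\varphi\,d(q^\theta_0-q^{\theta'}_0)
 =\kappa\varepsilon h^{s+N}\Big(\int\psi\Big)\sum_z|\theta_z-\theta'_z|.
\]
Given a template, let $\widehat\theta$ minimize
$W_1(\widehat q_0,q_0^{\widehat\theta})$. Then
$W_1(\widehat q_0,q_0^\theta)\ge\frac12W_1(q_0^{\widehat\theta},q_0^\theta)$.
The worst-case expected error is therefore
$\gtrsim\varepsilon h^s\asymp\varepsilon h_\varepsilon^s$.\qed

\section{Proof of Theorem~\ref{thm:ot}}\label{app:ot}

Identify the first two coordinates with $\mathbb C$. Let $p$ be uniform on the
points $x_l=e^{2\pi il/L}$, $l\in\mathbb Z/L\mathbb Z$, with all other
coordinates zero. Let $S_m$ rotate this plane by
\[
 \vartheta(m)=\frac\pi L\Big(1+\frac m2\Big),
\]
with a smooth cutoff as in Appendix~\ref{app:lower}. Its movement is $O(1/L)$,
so we may choose $L\ge4$ with $L\asymp1/\varepsilon$ and
$S\in\cF(\varepsilon)$. The target atoms are
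$y_l(m)=e^{i\vartheta(m)}x_l$.

\paragraph{Parts (a) and (c).}
The unique target atom nearest to $x_l$ is $y_l(m)$ for $m<0$, and $y_{l-1}(m)$
for $m>0$. Each assignment is a bijection, so it is the unique optimal plan for
any strictly increasing cost. It moves each point by at most $\pi/L$. At $m=0$,
every target atom is at distance $2\sin(\pi/2L)\ge2/L$ from the support of $p$.
This proves (a) and (c).

\paragraph{Part (b).}
Let $z_l(m)\in\mathbb C$ be the first two coordinates of $T_m(x_l)$. Since
$|z_l-x_l|<1$, the principal argument of $z_l/x_l$ lies in $(-\pi/2,\pi/2)$ and
is continuous in $m$. Hence
\[
 \Theta(m)=\sum_l\big(\operatorname{Arg}(z_l(m)/x_l)-\vartheta(m)\big)
 \quad\text{is a continuous argument of}\quad
 P(m)=\prod_l\frac{z_l(m)}{y_l(m)}.
\]
For the OT maps, $\Theta(-c)=0$ and $\Theta(c)=-2\pi$.

Moving a point of the unit circle by $u\le1$, without reaching the origin,
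changes its argument by at most $\arcsin u\le\pi u/2$. At each of $m=\pm c$,
the distances from the OT images sum to at most $1$. Therefore
$\Theta(-c)\ge-\pi/2$ and $\Theta(c)\le-3\pi/2$. It follows that
$\Theta(m_*)=-\pi$ for some $|m_*|<c$, and then $|P(m_*)-1|\ge1$.

The distance $W_1$ between two lists of $L$ equally weighted atoms is attained
by a permutation $\tau$. The product $P$ is unchanged when the denominators are
permuted, and $|y_l|=1$. At $m_*$ we thus have
\[
 1\le|P-1|\le\prod_l\big(1+|z_l-y_{\tau(l)}|\big)-1
 \le\exp\big(L\,e(m_*)\big)-1 .
\]
So $e(m_*)\ge(\log2)/L$.\qed

\paragraph{Averaged error.}
Suppose also that $m\mapsto T_m(x)$ has speed at most $\Lambda\varepsilon/c$.
Then $e$ is Lipschitz with constant $O((1+\Lambda)\varepsilon/c)$. It stays
above $e(m_*)/2$ on a subinterval of the signal region of length
$\gtrsim c/(1+\Lambda)$. Its average over the signal region is therefore
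$\gtrsim\varepsilon/(1+\Lambda)$.

\paragraph{Smooth densities.}
Fix $L$, $c$ and $\Lambda$. Replace each atom of $p$ with a smooth bump of
radius $\rho$, and keep the same $S$. Consider families as in part (b) that are
$\Lambda$-Lipschitz in $x$ and are optimal for the quadratic cost at $m=\pm c$.
As $\rho\to0$, the optimal plans at these two masses converge weakly to the
unique atomic plans \cite[Thm.~5.20]{villani}. The Lipschitz bound then forces
$T_{\pm c}(x_l)$ to converge to the atomic OT images. For small $\rho$,
part (b) applies to the bump centers and gives
$\Err(T)\ge(\log2)/L-(\Lambda+1)\rho$.

\end{document}
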